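\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bigabs}[1]{\bigl\lvert#1\bigr\rvert}
\newcommand{\Rset}{{\mathbb R}}
\newcommand{\Sset}{{\mathbb S}}
\newcommand{\Bset}{{\mathbb B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\st}{\;:\;}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\step}[1]{\medbreak \noindent \textbf{#1}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Controlled singular extension by convex hulls]
{Controlled singular extension of critical Sobolev maps by convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

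\begin{abstract}
Given a compact manifold \(M\) and a map \(u \in W^{n/(n+1), n+1}(\Sset^n; M)\)
with Gagliardo energy \(E(u)\), we give a short construction of an extension
\(U : \Bset^{n+1} \to M\) such that, for every \(\lambda > 0\),
\[
 \lambda^{n+1} \bigabs{\{x \in \Bset^{n+1} \st \abs{DU(x)} > \lambda\}}
 \le c\, E(u)\, e^{c E(u)},
\]
with \(c\) depending only on \(n\) and \(M\).
This is the singular extension theorem of Petrache and Van Schaftingen,
with the exponential bound of Bulanyi and Van Schaftingen.
The proof is Euclidean and self-contained: the points where an average of \(u\)
behaves badly are enclosed in finitely many disjoint convex sets,
and each of these sets is projected radially onto its boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Traces under a manifold constraint}
By Gagliardo's theorem \cite{Gagliardo}, the traces on the sphere \(\Sset^n\) of the
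functions in \(W^{1, n+1}(\Bset^{n+1}; \Rset^\nu)\) form the space
\(W^{n/(n+1), n+1}(\Sset^n; \Rset^\nu)\) of those \(u \in L^{n+1}(\Sset^n; \Rset^\nu)\) for which
\[
 E(u) = \int_{\Sset^n} \int_{\Sset^n}
 \frac{\abs{u(y) - u(z)}^{n+1}}{\abs{y - z}^{2n}} \dif y \dif z < \infty .
\]
Suppose now that \(u\) takes its values in a compact manifold \(M \subset \Rset^\nu\)
and that the extension is required to do the same.
The homotopy class of \(u\) can then rule out any extension in
\(W^{1, n+1}(\Bset^{n+1}; M)\) \cite{BethuelDemengel}.
Even when there is one, its energy cannot in general be bounded in terms of \(E(u)\)
\cite[proposition 2.8]{PetracheRiviere}.

\subsection{Weak-type control}
Both obstructions disappear once point singularities like that of \(x/\abs{x}\) are allowed.
The appropriate class is the Sobolev--Marcinkiewicz space
\(W^{1, (n+1, \infty)}(\Bset^{n+1}; M)\) of weakly differentiable maps
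\(U : \Bset^{n+1} \to M\) such that \(\lambda^{n+1} \abs{\{\abs{DU} > \lambda\}}\)
is bounded for \(\lambda > 0\).
Petrache and Rivi\`ere \cite{PetracheRiviere} constructed controlled extensions in this space
for maps in \(W^{1, n}(\Sset^n; \Sset^n)\) in low dimensions.
The general result, of which we give a new proof, is the following.

\begin{theorem}
\label{theoremMain}
For each integer \(n \ge 1\) and each compact embedded manifold \(M \subset \Rset^\nu\),
there is a function \(\gamma : [0, \infty) \to [0, \infty)\) with the following property.
Every \(u \in W^{n/(n+1), n+1}(\Sset^n; M)\) is the trace of a map
\(U \in W^{1, (n+1, \infty)}(\Bset^{n+1}; M)\) that satisfies, for all \(\lambda > 0\),
\[
 \lambda^{n+1} \bigabs{\{x \in \Bset^{n+1} \st \abs{DU(x)} > \lambda\}}
 \le \gamma\bigl(E(u)\bigr) .
\]
One can take \(\gamma(t) = c\, t\, e^{ct}\), where \(c\) depends only on \(n\) and \(M\).
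\end{theorem}

Theorem~\ref{theoremMain} is due to Petrache and Van Schaftingen \cite{PetracheVanSchaftingen},
with a doubly exponential \(\gamma\); the exponential bound is due to
Bulanyi and Van Schaftingen \cite{BulanyiVanSchaftingen}.
Both proofs start from a linear extension of \(u\) and replace it by a radial extension
on cells along whose boundary it is close to \(M\), a scheme that originates in
Bethuel's work on approximation \cite{Bethuel}.
Most of the effort goes into finding the cells.
In \cite{PetracheVanSchaftingen} they are hyperbolic balls, selected by a density estimate
that is proved by rearrangement; they overlap, so the radial extensions must be iterated
while avoiding the singularities already created.
In \cite{BulanyiVanSchaftingen} they are the cubes of a multiscale decomposition of the half-space,
selected by averaging oscillation estimates on their faces over dilations and translations.
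In both cases the weak-type estimate, which is not conformally invariant,
must then be carried over to the Euclidean ball.

We keep the scheme, but we \emph{build the cells from the bad set itself}.
A point is called bad if the linear extension is far from \(M\) there,
or if its derivative is large at the scale of the distance to \(\Sset^n\).
The computation that proves the linear trace inequality (\S\ref{sectionAverage})
also shows that the bad points are covered by \(k \le c\,E(u)\) Whitney balls (\S\ref{sectionBad}).
We replace sets that meet by the convex hull of their union until they are all disjoint.
The quantity
\begin{equation}
\label{eqKappa}
 \kappa(K) = 1 + \frac{\diam K}{\dist(K, \Sset^n)}
\end{equation}
is \emph{submultiplicative} under this operation, so it never exceeds \(3^k\)
(\S\ref{sectionConvex}).
One radial projection in each convex set then gives a map whose derivative is bounded
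\emph{pointwise} on that set by a multiple of \(9^k/\abs{x - a}\),
where \(a\) is the center of the projection (\S\ref{sectionProof}).
Thus no boundary has to be selected by averaging, no extension is iterated
and the metric is never changed.

The closest earlier argument is Van Schaftingen's estimate of free homotopy decompositions
\cite[\S 4]{VanSchaftingen}, from which we take the idea of counting and then merging.
There, the set where the hyperharmonic extension is far from \(M\) is covered by a controlled
number of hyperbolic balls, and these are merged into disjoint hyperbolic balls.
Bounds on the size of that set go back to degree estimates \cite{BBM, BBN},
and ball merging is familiar from Ginzburg--Landau theory \cite{Jerrard, Sandier}.
The quantity \(\ln \kappa\) is a known substitute for the hyperbolic diameter
(see for example \cite{RSV}).
What we add is the observation that counting and merging suffice for theorem~\ref{theoremMain},
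and the use of convex hulls, which makes the hyperbolic space unnecessary.

The proof relies on no result from these works.
In \S\ref{sectionGap} we check that the same map \(U\) satisfies the finer estimate
by a gap potential that was obtained on the ball in \cite{BulanyiVanSchaftingen}.

\section{Extension by averaging}
\label{sectionAverage}

We write \(B_r(x)\) for an open ball of \(\Rset^{n+1}\), and we measure derivatives in
the operator norm. For \(x \in \Bset^{n+1}\), the distance to the boundary and the
closed \emph{Whitney ball} at \(x\) are
\[
 d(x) = 1 - \abs{x} \qquad \text{and} \qquad W_x = \overline{B_{d(x)/2}(x)} .
\]
The letter \(C\) stands for constants that depend only on \(n\) and may change from line to line.
We fix a map \(u \in W^{n/(n+1), n+1}(\Sset^n; M)\), and we may assume that
\(u(z) \in M\) for every \(z \in \Sset^n\).

\begin{proposition}[Linear extension]
\label{propositionLinear}
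There is a map \(V \in C^\infty(\Bset^{n+1}; \Rset^\nu)\) such that
\begin{enumerate}[(i)]
 \item \label{itemTrace}
 \(V(r\,\cdot) \to u\) in \(L^{n+1}(\Sset^n; \Rset^\nu)\) as \(r \nearrow 1\),
 \item \label{itemEstimate}
 the function defined by \(\theta(x) = \dist(V(x), M) + d(x) \abs{DV(x)}\) satisfies
 \[
  \int_{\Bset^{n+1}} \frac{\sup_{W_x} \theta^{n+1}}{d(x)^{n+1}} \dif x \le C E(u) .
 \]
\end{enumerate}
\end{proposition}

Assertion \eqref{itemEstimate} contains the classical inequality
\(\int_{\Bset^{n+1}} \abs{DV}^{n+1} \le C E(u)\), and it has the same proof.

\begin{proof}
Fix \(\varphi \in C^\infty_c(B_3(0))\) with \(0 \le \varphi \le 1\) and \(\varphi = 1\) on \(B_2(0)\).
For \(a \in \Bset^{n+1}\), let \(\Sigma_a = \Sset^n \cap B_{3 d(a)}(a)\) and
\[
 V(a) = \int_{\Sset^n} P(a, y)\, u(y) \dif y ,
 \qquad \text{where} \quad
 P(a, y) = \frac{\varphi\bigl(\frac{y - a}{d(a)}\bigr)}
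 {\int_{\Sset^n} \varphi\bigl(\frac{z - a}{d(a)}\bigr) \dif z} .
\]
The numerator of \(P\) is smooth, since it equals \(1\) when \(\abs{a} < 1/3\).
It vanishes together with its gradient in \(a\) when \(y \notin \Sigma_a\),
and this gradient is bounded by \(C/d(a)\).
The denominator and \(\abs{\Sigma_a}\) are both comparable to \(d(a)^n\). Hence \(V\) is smooth and
\[
 P(a, y) + d(a) \abs{D_a P(a, y)} \le C d(a)^{-n}\, \mathbf{1}_{\Sigma_a}(y) .
\]
For each \(z \in \Sset^n\) we have \(V(a) - u(z) = \int_{\Sset^n} P(a, y) (u(y) - u(z)) \dif y\).
H\"older's inequality, applied to this identity and to its derivative in \(a\), gives
\begin{equation}
\label{eqPointwise}
 \bigl(\abs{V(a) - u(z)} + d(a) \abs{DV(a)}\bigr)^{n+1}
 \le \frac{C}{d(a)^n} \int_{\Sigma_a} \abs{u(y) - u(z)}^{n+1} \dif y .
\end{equation}

To prove \eqref{itemTrace}, take \(a = rz\) in \eqref{eqPointwise}.
Then \(\abs{y - z} \le 4(1 - r)\) for \(y \in \Sigma_a\), so that
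\[
 \int_{\Sset^n} \abs{V(rz) - u(z)}^{n+1} \dif z \le C (1 - r)^n E(u) .
\]

To prove \eqref{itemEstimate}, average \eqref{eqPointwise} over \(z \in \Sigma_a\).
Since \(u(z) \in M\), this yields
\begin{equation}
\label{eqOscillation}
 \theta(a)^{n+1} \le \frac{C}{d(a)^{2n}}
 \int_{\Sigma_a} \int_{\Sigma_a} \abs{u(y) - u(z)}^{n+1} \dif y \dif z .
\end{equation}
If \(a \in W_x\), then \(d(x)/2 \le d(a) \le 3 d(x)/2\), and thus
\(\abs{x - y} + \abs{y - z} \le 14\, d(x)\) for all \(y, z \in \Sigma_a\). Therefore
\[
 \frac{\sup_{W_x} \theta^{n+1}}{d(x)^{n+1}}
 \le C \int_{\Sset^n} \int_{\Sset^n}
 \frac{\abs{u(y) - u(z)}^{n+1}}{(\abs{x - y} + \abs{y - z})^{3n+1}} \dif y \dif z .
\]
We conclude by integrating in \(x\), since by scaling
\[
 \int_{\Rset^{n+1}} \frac{\dif x}{(\abs{x - y} + \abs{y - z})^{3n+1}}
 = \frac{C}{\abs{y - z}^{2n}} . \qedhere
\]
\end{proof}

\section{Covering the bad points}
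\label{sectionBad}

As \(M\) is a compact embedded manifold, there are \(\iota > 0\) and \(L > 0\) such that
the nearest point projection
\[
 \pi_M : \{\xi \in \Rset^\nu \st \dist(\xi, M) < \iota\} \to M
\]
is a well-defined \(L\)-Lipschitz retraction.
We call \(x \in \Bset^{n+1}\) \emph{good} if \(\theta(x) < \iota\), and \emph{bad} otherwise.
At a good point, \(\pi_M(V(x))\) is defined and \(\abs{DV(x)} \le \iota/d(x)\).

\begin{lemma}[Covering by Whitney balls]
\label{lemmaCovering}
There is a finite set \(A \subset \Bset^{n+1}\), with \(\# A \le C E(u)/\iota^{n+1}\),
such that every bad point lies in the interior of \(W_a\) for some \(a \in A\).
\end{lemma}

\begin{proof}
If \(a\) is bad and \(x \in B_{d(a)/5}(a)\), then \(4 d(a)/5 \le d(x) \le 6 d(a)/5\),
and in particular \(a \in W_x\). Hence
\[
 \int_{B_{d(a)/5}(a)} \frac{\sup_{W_x} \theta^{n+1}}{d(x)^{n+1}} \dif x
 \ge \abs{\Bset^{n+1}} \Bigl(\frac{\iota}{6}\Bigr)^{n+1} .
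\]
By proposition~\ref{propositionLinear} \eqref{itemEstimate}, a set of bad points \(a\) whose
balls \(B_{d(a)/5}(a)\) are pairwise disjoint has at most \(C E(u)/\iota^{n+1}\) elements.
Let \(A\) be such a set, possibly empty, of largest cardinality.
If \(x\) is bad, then \(B_{d(x)/5}(x)\) meets \(B_{d(a)/5}(a)\) for some \(a \in A\). Thus
\[
 5 \abs{x - a} < d(x) + d(a) \le 2 d(a) + \abs{x - a} ,
\]
and so \(\abs{x - a} < d(a)/2\).
\end{proof}

\section{Singularities in convex sets}
\label{sectionConvex}

The two lemmas of this section are purely geometric.
They concern the quantity \(\kappa(K)\), defined by \eqref{eqKappa}
for nonempty compact sets \(K \subset \Bset^{n+1}\).

\subsection{Merging by convex hulls}
For a finite nonempty set \(I \subset \Bset^{n+1}\), let \(K_I\) be the convex hull of
\(\bigcup_{a \in I} W_a\); it is a compact subset of \(\Bset^{n+1}\).
Taking the convex hull of a compact subset of \(\Bset^{n+1}\) changes neither its diameter
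nor the maximum of \(\abs{x}\) on it, and so preserves its distance to \(\Sset^n\).

\begin{lemma}[Merging]
\label{lemmaMerging}
Every finite set \(A \subset \Bset^{n+1}\) has a partition \(\mathcal{P}\) such that the sets
\(K_I\), \(I \in \mathcal{P}\), are pairwise disjoint and
\begin{equation}
\label{eqAdmissible}
 \kappa(K_I) \le 3^{\# I} \qquad \text{for every \(I \in \mathcal{P}\)} .
\end{equation}
\end{lemma}

\begin{proof}
Since \(\kappa(W_a) = 3\), the partition into singletons satisfies \eqref{eqAdmissible}.
Among the partitions that satisfy \eqref{eqAdmissible}, let \(\mathcal{P}\) have the fewest parts.
Write \(\ell_I = \diam K_I\) and \(\delta_I = \dist(K_I, \Sset^n)\).

Suppose that \(K_I\) meets \(K_J\) for two distinct parts \(I, J \in \mathcal{P}\),
with \(\delta_I \le \delta_J\). Then
\[
 \delta_{I \cup J} = \delta_I , \qquad
 \ell_{I \cup J} \le \ell_I + \ell_J , \qquad
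 \delta_J \le \delta_I + \ell_I = \kappa(K_I)\, \delta_I ,
\]
and consequently
\[
 \kappa(K_{I \cup J})
 \le \kappa(K_I) + \frac{\ell_J}{\delta_I}
 \le \kappa(K_I) \Bigl(1 + \frac{\ell_J}{\delta_J}\Bigr)
 = \kappa(K_I)\, \kappa(K_J) \le 3^{\# (I \cup J)} .
\]
Replacing \(I\) and \(J\) by \(I \cup J\) contradicts the choice of \(\mathcal{P}\).
\end{proof}

\subsection{Projection onto the boundary}
The same quantity controls the radial projection onto the boundary of a convex set.

\begin{lemma}[Radial projection]
\label{lemmaRadial}
Let \(K \subset \Bset^{n+1}\) be a compact convex set that contains \(W_a\).
There is a locally Lipschitz map \(\Phi : \Bset^{n+1} \setminus \{a\} \to \Bset^{n+1}\)
that is the identity outside \(K\), sends \(K \setminus \{a\}\) into \(\partial K\) and satisfies
\[
 \frac{\abs{D\Phi(x)}}{d(\Phi(x))} \le \frac{\kappa(K)^2}{\abs{x - a}}
 \qquad \text{for almost every \(x \in K\)} .
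\]
\end{lemma}

\begin{proof}
Let \(\ell = \diam K\) and \(\delta = \dist(K, \Sset^n)\).
Since \(\delta \le \dist(W_a, \Sset^n) = d(a)/2\), we have
\(B_\delta(a) \subset K \subset \overline{B_\ell(a)}\).
The Minkowski functional \(g(v) = \inf\{t > 0 \st a + v/t \in K\}\) therefore satisfies
\(\abs{v}/\ell \le g(v) \le \abs{v}/\delta\); being subadditive, it is \(1/\delta\)-Lipschitz.
The point \(a + v\) lies in \(K\) if and only if \(g(v) \le 1\),
and in \(\partial K\) if and only if \(g(v) = 1\). Hence
\[
 \Phi(a + v) = a + \frac{v}{\min(g(v), 1)}
\]
is locally Lipschitz for \(v \ne 0\) and has the required mapping properties.
For almost every \(a + v \in K\),
\[
 \abs{D\Phi(a + v)}
 \le \frac{1}{g(v)} + \frac{\abs{v}}{\delta\, g(v)^2}
 \le \frac{\ell}{\abs{v}} \Bigl(1 + \frac{\ell}{\delta}\Bigr)
 \le \frac{\delta\, \kappa(K)^2}{\abs{v}} ,
\]
while \(d(\Phi(a + v)) \ge \delta\) because \(\Phi(a + v) \in K\).
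\end{proof}

\section{Construction of the extension}
\label{sectionProof}

\begin{proof}[Proof of theorem~\ref{theoremMain}]
Let \(V\) be given by proposition~\ref{propositionLinear}, \(A\) by lemma~\ref{lemmaCovering}
and \(\mathcal{P}\) by lemma~\ref{lemmaMerging}, and set \(k = \# A\).

\step{Step 1. Definition of the map.}
For each \(I \in \mathcal{P}\), choose \(a_I \in I\) and let \(\Phi_I\) be the map given by
lemma~\ref{lemmaRadial} for \(K_I\) and \(a_I\).
Let \(S = \{a_I \st I \in \mathcal{P}\}\), and define \(\Phi\) on \(\Bset^{n+1} \setminus S\)
to be \(\Phi_I\) on each \(K_I \setminus \{a_I\}\) and the identity elsewhere.
As the sets \(K_I\) are compact and disjoint, \(\Phi\) is locally Lipschitz and takes no value
in the interior of any of them.
These interiors contain all the bad points, so \emph{every value of \(\Phi\) is a good point}.
We can thus define a locally Lipschitz map
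\[
 U = \pi_M \circ V \circ \Phi : \Bset^{n+1} \setminus S \to M .
\]

\step{Step 2. The weak-type estimate.}
Almost everywhere outside the sets \(K_I\) we have \(\abs{DU} \le L \abs{DV}\).
For almost every \(x \in K_I\), since \(\Phi(x)\) is good and \(\kappa(K_I) \le 3^k\),
\[
 \abs{DU(x)} \le L\, \abs{DV(\Phi(x))}\, \abs{D\Phi(x)}
 \le L \iota\, \frac{\abs{D\Phi(x)}}{d(\Phi(x))}
 \le \frac{9^k L \iota}{\abs{x - a_I}} .
\]
Up to a null set, the part of \(K_I\) where \(\abs{DU} > \lambda\) is thus contained in a ball
of radius \(9^k L \iota/\lambda\).
Using Chebyshev's inequality outside the sets \(K_I\), and then
proposition~\ref{propositionLinear} \eqref{itemEstimate} and \(k\, \iota^{n+1} \le C E(u)\), we get
\begin{equation}
\label{eqFinal}
\begin{split}
 \lambda^{n+1} \bigabs{\{\abs{DU} > \lambda\}}
 &\le L^{n+1} \int_{\Bset^{n+1}} \abs{DV}^{n+1} + k\, \abs{\Bset^{n+1}}\, (9^k L \iota)^{n+1} \\
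 &\le C L^{n+1}\, 9^{(n+1)k} E(u) .
\end{split}
\end{equation}
Since \(k \le C E(u)/\iota^{n+1}\), this is the announced estimate, with
\begin{equation}
\label{eqGamma}
 \gamma(t) = C L^{n+1}\, t \exp\bigl(C t/\iota^{n+1}\bigr) .
\end{equation}

\step{Step 3. Weak differentiability and trace.}
By \eqref{eqFinal}, \(\abs{DU}\) is integrable on \(\Bset^{n+1}\).
The map \(U\) is bounded near the finite set \(S\) and, since \(n + 1 \ge 2\),
almost every line parallel to a coordinate axis misses \(S\).
Hence \(U\) is weakly differentiable in the whole ball and \(U \in W^{1, 1}(\Bset^{n+1}; M)\).
Its trace is the limit in \(L^1(\Sset^n)\) of \(U(r\,\cdot)\) as \(r \nearrow 1\).
For \(r\) close to \(1\), the sphere of radius \(r\) meets none of the sets \(K_I\),
so that for every \(z \in \Sset^n\),
\[
 \abs{U(rz) - u(z)} = \abs{\pi_M(V(rz)) - \pi_M(u(z))} \le L \abs{V(rz) - u(z)} .
\]
By proposition~\ref{propositionLinear} \eqref{itemTrace}, the trace of \(U\) is \(u\).
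\end{proof}

\begin{remark}
The target enters the proof only through \(\iota\) and \(L\).
Theorem~\ref{theoremMain} therefore holds, with \(\gamma\) given by \eqref{eqGamma},
for every closed set \(M \subset \Rset^\nu\), bounded or not, that is an \(L\)-Lipschitz retract
of its \(\iota\)-neighborhood.
Such retracts were already considered in \cite{PetracheVanSchaftingen};
for noncompact manifolds of positive reach, see \cite{Dipasquale}.
\end{remark}

\section{Control by a gap potential}
\label{sectionGap}

In \cite[theorem 1.1]{BulanyiVanSchaftingen}, the energy inside the exponential is replaced by
the gap potential
\[
 G_\varepsilon(u) = \int_{\Sset^n} \int_{\Sset^n}
 \frac{\chi_\varepsilon(y, z)}{\abs{y - z}^{2n}} \dif y \dif z ,
\]
where \(\chi_\varepsilon(y, z) = 1\) if \(\abs{u(y) - u(z)} \ge \varepsilon\)
and \(\chi_\varepsilon(y, z) = 0\) otherwise.
Our construction also gives this refinement, with a linear bound on the number of singularities.

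\begin{theorem}
\label{theoremGap}
For \(n\) and \(M\) as in theorem~\ref{theoremMain}, there are \(\varepsilon, c > 0\) such that,
for every \(u \in W^{n/(n+1), n+1}(\Sset^n; M)\), the extension \(U\) of \S\ref{sectionProof} is
locally Lipschitz in \(\Bset^{n+1}\) outside at most \(c\, G_\varepsilon(u)\) points and,
for all \(\lambda > 0\),
\[
 \lambda^{n+1} \bigabs{\{x \in \Bset^{n+1} \st \abs{DU(x)} > \lambda\}}
 \le c\, E(u)\, e^{c\, G_\varepsilon(u)} .
\]
\end{theorem}

\begin{proof}
By \eqref{eqFinal} and since \(\# S \le k\), it suffices to bound \(k\) by a multiple of
\(G_\varepsilon(u)\). We insert in \eqref{eqOscillation} the inequality
\[
 \abs{u(y) - u(z)}^{n+1} \le \varepsilon^{n+1} + (\diam M)^{n+1} \chi_\varepsilon(y, z) .
\]
The first term contributes at most \(C \varepsilon^{n+1}\), and we choose \(\varepsilon\)
so that this equals \(\iota^{n+1}/2\).
The function \(\tilde\theta = (2 \theta^{n+1} - \iota^{n+1})_+^{1/(n+1)}\) then satisfies
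\eqref{eqOscillation} with the integrand \(2 (\diam M)^{n+1} \chi_\varepsilon(y, z)\),
and the computation that follows \eqref{eqOscillation} gives
\[
 \int_{\Bset^{n+1}} \frac{\sup_{W_x} \tilde\theta^{n+1}}{d(x)^{n+1}} \dif x
 \le C (\diam M)^{n+1} G_\varepsilon(u) .
\]
At bad points \(\tilde\theta \ge \iota\). As in the proof of lemma~\ref{lemmaCovering},
each of the \(k\) disjoint balls \(B_{d(a)/5}(a)\), \(a \in A\), thus contributes at least
\(\abs{\Bset^{n+1}} (\iota/6)^{n+1}\) to this integral.
Hence \(k \le C \iota^{-(n+1)} (\diam M)^{n+1} G_\varepsilon(u)\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bethuel}
F. Bethuel,
\emph{The approximation problem for Sobolev maps between two manifolds},
Acta Math. \textbf{167} (1991), 153--206.

\bibitem{BethuelDemengel}
F. Bethuel and F. Demengel,
\emph{Extensions for Sobolev mappings between manifolds},
Calc. Var. Partial Differential Equations \textbf{3} (1995), 475--491.

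\bibitem{BBM}
J. Bourgain, H. Brezis and P. Mironescu,
\emph{Lifting, degree, and distributional Jacobian revisited},
Comm. Pure Appl. Math. \textbf{58} (2005), 529--551.

\bibitem{BBN}
J. Bourgain, H. Brezis and H.-M. Nguyen,
\emph{A new estimate for the topological degree},
C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 787--791.

\bibitem{BulanyiVanSchaftingen}
B. Bulanyi and J. Van Schaftingen,
\emph{Singular extension of critical Sobolev mappings under an exponential weak-type estimate},
J. Funct. Anal. \textbf{288} (2025), no.~1, 110681; arXiv:2309.12874.

\bibitem{Dipasquale}
F. L. Dipasquale,
\emph{Singular extension of critical Sobolev mappings with values into complete
Riemannian manifolds},
arXiv:2406.05570.

\bibitem{Gagliardo}
E. Gagliardo,
\emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni
in \(n\) variabili},
Rend. Sem. Mat. Univ. Padova \textbf{27} (1957), 284--305.

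\bibitem{Jerrard}
R. L. Jerrard,
\emph{Lower bounds for generalized Ginzburg--Landau functionals},
SIAM J. Math. Anal. \textbf{30} (1999), 721--746.

\bibitem{PetracheRiviere}
M. Petrache and T. Rivi\`ere,
\emph{Global gauges and global extensions in optimal spaces},
Anal. PDE \textbf{7} (2014), 1851--1899.

\bibitem{PetracheVanSchaftingen}
M. Petrache and J. Van Schaftingen,
\emph{Controlled singular extension of critical trace Sobolev maps from spheres to
compact manifolds},
Int. Math. Res. Not. IMRN (2017), no.~12, 3647--3683; arXiv:1508.07813.

\bibitem{RSV}
O. Rainio, T. Sugawa and M. Vuorinen,
\emph{Intrinsic geometry and boundary structure of plane domains},
Sibirsk. Mat. Zh. \textbf{62} (2021), no.~4, 845--863; arXiv:2008.03457.

\bibitem{Sandier}
E. Sandier,
\emph{Lower bounds for the energy of unit vector fields and applications},
J. Funct. Anal. \textbf{152} (1998), 379--403.

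\bibitem{VanSchaftingen}
J. Van Schaftingen,
\emph{Estimates by gap potentials of free homotopy decompositions of critical Sobolev maps},
Adv. Nonlinear Anal. \textbf{9} (2020), 1214--1250; arXiv:1811.01706.

\end{thebibliography}

\end{document}
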